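\documentclass[preprint,12pt,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact Limits on Charged Gravastars in a Dark Energy Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically the charged gravastar made of a de Sitter core, a thin shell of positive density and a de Sitter-Reissner-Nordstr\"om exterior. For barotropic shells that obey the dominant energy condition and causality, we find the necessary and sufficient condition for a radially stable configuration of given mass, charge, radius and exterior cosmological constant. It yields a sharp minimum radius in closed form, which starts at $2.3006\,m$ for $q=0$ and approaches $m$ as $(1-q^2/m^2)^{1/3}$. We also obtain the sharp limit for bounded excursions. For $p=(1-\gamma)\sigma$ we prove that stable gravastars exist if and only if $\gamma>1$ or $\Lambda_i>\Lambda_e$. Each mass admits at most one window of charge, except for $1<\gamma<\gamma_*\simeq1.057$, where two stable gravastars can coexist. The naked singularities previously reported for this model do not form. For $\Lambda_e=0$, every overcharged shell remains between two radii forever.
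\end{abstract}

\maketitle

\section{Introduction}

Observations show that some objects are very compact, but they test the presence of an event horizon only indirectly. It is therefore useful to know how closely a horizonless body can approach its gravitational radius. One of the best studied candidates is the gravastar of Mazur and Mottola \cite{MM}, whose core is a portion of de Sitter spacetime.

Visser and Wiltshire \cite{VW} reduced the model to three layers and distinguished stable gravastars from ``bounded excursion'' ones, whose shell oscillates between two radii. Carter \cite{Carter} allowed a charge or an exterior cosmological constant. Rocha, Chan, da Silva and collaborators studied shells with $p=(1-\gamma)\sigma$ in several exteriors \cite{R1,R2,R3}. Brandt, Chan, da Silva and Rocha \cite{BCSR} then combined the charge with the exterior cosmological constant. From plots of the potential for selected parameters, they found an interval of charges that supports gravastars. They also reported that large charges lead to naked singularities, in violation of cosmic censorship. Masa, de Oliveira and Zanchin \cite{Masa} later mapped numerically the stable static shells of a related asymptotically flat model.

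Limits that hold for every equation of state are known in special cases. The dominant energy condition gives $R\ge25m/12$ for a neutral static shell \cite{FHK,HI}. Brady, Louko and Poisson \cite{BLP} added radial stability and causality, and Idrissov \cite{Idrissov} recently gave the exact threshold for a neutral shell with a flat interior, $R>2.3704\,m$. The work closest to ours is that of Horvat, Ilijić and Marunović \cite{HIM}. For charged gravastars with $\Lambda_e=0$, they plotted the region allowed by the dominant energy condition and, separately, the region where the sound speed along the static sequence is subluminal. To our knowledge, the optimal bound that follows from stability, causality and the energy condition together has not been found.

Here we derive that bound, with charge and both cosmological constants (Theorem 3), and its counterpart for bounded excursions (Theorem 4). We also replace the graphical study of \cite{BCSR} by results valid for all parameters. The charge window seen there is proved to be unique outside a narrow range of $\gamma$, which we determine exactly (Theorem 2). The reported naked singularities are excluded (Theorem 1). Throughout, stability means stability against radial perturbations.

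Sec. II gives the junction conditions and the potential. Sec. III contains the derivations, each of which closes with the statement it proves. Sec. IV presents the conclusions.

\section{Dynamics of the Shell in a de Sitter-Reissner-Nordstr\"om spacetime}

On each side of the shell the metric is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with
\begin{equation}
f_i=1-ar^2,\qquad f_e=1-\frac{2m}{r}+\frac{q^2}{r^2}-br^2 .
\end{equation}
Here $a=\Lambda_i/3=L_i^{-2}>0$ and $b=\Lambda_e/3=L_e^{-2}\ge0$, and we put $\delta=a-b$. The shell has radius $R(\tau)$, surface density $\sigma>0$, pressure $p$ and mass $M=4\pi R^2\sigma$. A dot denotes $d/d\tau$, a prime denotes $d/dR$, and
\begin{equation}
u=M/R,\qquad \Theta=R\,d/dR .
\end{equation}

Let $X$ and $Y$ be the derivatives of $r$, on the inner and outer sides, along the unit normal that points from the core to the exterior. The junction conditions \cite{Israel} give
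\begin{equation}
X^2=f_i+\dot R^2,\qquad Y^2=f_e+\dot R^2,\qquad X-Y=u .
\end{equation}
Solving for $Y$, we get
\begin{equation}
2MRY=R^2(f_i-f_e)-M^2=2mR-q^2-\delta R^4-M^2 . \label{Y}
\end{equation}
Where $f_e>0$, the exterior lies at $r>R$ only if $Y>0$. This is the sign chosen in the junction condition of \cite{BCSR}, and it implies $X>0$.

For a barotropic fluid with $\beta=dp/d\sigma$, energy conservation makes $M$ a function of $R$, with
\begin{equation}
M'=-8\pi Rp,\qquad M''=-8\pi p+16\pi\beta(\sigma+p). \label{cons}
\end{equation}
The motion obeys
\begin{equation}
\dot R^2+2V=0,\qquad 2V=f_e-Y^2=f_i-X^2 . \label{V}
\end{equation}
Note that $V$ does not retain the sign of $Y$.

For $R<L_i$ we set $x=\sqrt{f_i}$ and $v=1/x$, so that $\Theta x=x-v$ and $\Theta v=v^3-v$. The gravitational mass of a shell momentarily at rest is
\begin{equation}
E(R)=\frac{\delta R^3}{2}+\frac{q^2-M^2}{2R}+Mx . \label{E}
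\end{equation}
From (\ref{Y}) we have $m-E=M(X-x)$, and hence
\begin{equation}
2V=\frac{X+x}{M}\,(E-m),\qquad E-m=\frac R2\left[f_e-(x-u)^2\right]. \label{VE}
\end{equation}
Thus the shell moves where $E\le m$. It is static if $E=m$ and $E'=0$, and we call it stable if moreover $E''>0$, that is, $V''>0$. A bounded excursion is a periodic motion between two simple zeros of $V$.

A configuration is a gravastar if $Y>0$ and the shell is never hidden by a horizon. To cover all parameters at once, we write the second requirement as
\begin{equation}
f_e(r)>0\quad\text{for}\quad R\le r\le\max\{R,r_u\},\qquad r_u=(2\Lambda_e)^{-1/2}, \label{exposed}
\end{equation}
where $r_u=\infty$ if $\Lambda_e=0$. Indeed, $f_e=2(H-m)/r$ with $H=(r+q^2/r-br^3)/2$. The critical points of $H$ solve $\Lambda_er^4-r^2+q^2=0$, so its local minimum lies below $r_u$ and its local maximum above. When there are three horizons, (\ref{exposed}) therefore places the shell between the event and cosmological horizons, as in \cite{BCSR}. In every case, the first zero of $f_e$ outside the shell, if there is one, is followed by $f_e<0$ for all larger $r$.

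\section{General Case}

\subsection{Absence of naked singularities}

We adapt the sign argument of Boulware \cite{Boulware}, which has been extended to other charged shells in \cite{GL,RA}. Only $\sigma>0$ is needed. Let $(m,q)\ne(0,0)$, and let the shell start with $Y>0$ at a radius satisfying (\ref{exposed}). Denote by $I$ the largest interval around this radius on which $f_e>0$.

While $R\in I$ we have $Y^2\ge f_e>0$, so $Y$ cannot change sign. Equation (\ref{Y}) then gives
\begin{equation}
M^2<R^2(f_i-f_e)=2mR-q^2-\delta R^4 . \label{ineq}
\end{equation}
If $q\neq0$ or $m<0$, the right side is negative for small $R$. If $q=0$ and $m>0$, the interval $I$ does not reach the origin. In all cases $R$ has a positive lower bound, and (\ref{ineq}) then bounds $\sigma$.

The shell can leave $I$ only through the event horizon or the cosmological horizon. Beyond the latter, $\dot R^2\ge-f_e>0$, so it never returns. Moreover, (\ref{ineq}) gives $f_i>f_e>0$, that is, $R<L_i$. If $I$ contains $(0,L_i]$, the shell cannot leave $I$ at all. We have proved the following.

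\begin{theorem}
A shell with $\sigma>0$ that starts with $Y>0$ and satisfies (\ref{exposed}) keeps its radius bounded away from zero, and its density bounded, unless it crosses the event or the cosmological horizon. In the second case it expands forever. If $f_e>0$ on $(0,L_i]$, the shell remains between two positive radii throughout its motion. This holds in particular whenever $\Lambda_e=0$ and $|q|>m$.
\end{theorem}

For a linear equation of state $V$ is smooth on $R>0$. A confined shell is then static, performs a bounded excursion, or tends to an equilibrium with $V''\le0$.

For $\delta>0$, maximizing the right side of (\ref{ineq}) shows that a configuration exists only if
\begin{equation}
16\,\delta\,q^6<27\,m^4 .
\end{equation}
With the parameters of Fig. 1 of \cite{BCSR} this requires $|q|<0.87$. The curve with $q=10$, read there as a collapse to a naked singularity, has $Y<0$ at every radius. It does not solve the unsquared junction condition. Likewise, for $q=2$ in Fig. 5 of that paper, (\ref{ineq}) requires $R>1.9$.

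\subsection{The linear equation of state}

Let $p=(1-\gamma)\sigma$ and $s=2(1-\gamma)$, so that $M=kR^{-s}$ with $k>0$. We put $\rho^2=aR^2=1-x^2$, $T=v^2$ and $\lambda=1-\Lambda_e/\Lambda_i$. Differentiating (\ref{E}) gives $2R^2E'=Q-q^2$, where
\begin{equation}
Q=R^2\left[3\lambda\rho^2+(1+2s)u^2-ug\right],\qquad g=2v+2(s-1)x .
\end{equation}
Two more derivatives give
\begin{align}
\Theta Q&=2R^2\rho^2(6\lambda-P), & P&=\frac{s(1+2s)u^2+uh}{\rho^2},\\
\Theta P&=\frac{u}{\rho^2}\left[N-2s(2+s)(1+2s)u\right], & N&=\Theta h-(3+s)h, \label{dP}
\end{align}
with
\begin{align}
h&=v^3+(1-2s)v-(1-s)(2-s)x,\\
vN&=3T^3-(5+3s)T^2+(3s^2+4s-2)T+(1-s)(4-s^2).
\end{align}
The binomial series yields $h=\sum_{j\ge0}h_j\rho^{2j}$ and $N=\sum_{j\ge0}(2j-3-s)h_j\rho^{2j}$, where
\begin{equation}
h_j=\frac{1}{4^{j}}\binom{2j}{j}\frac{(2j-s)(2j+1-s)}{2j-1}.
\end{equation}
In particular $h_0=s(1-s)$, and $h_j>0$ for $j\ge1$ when $s\le1$.

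A shell at rest has $Y=x-u$. The set $J$ where $u<x$ is an interval, because $\ln(x/u)$ is concave in $\ln R$. For fixed $\gamma,k,L_i,L_e$, the radii of the stable shells form the set
\begin{equation}
S=\{R\in J:\ Q\ge0,\ P<6\lambda\},
\end{equation}
and their charges and masses are $q^2=Q(R)$ and $m=E(R)$.

\paragraph*{Existence.}
Let $s\ge0$ and $\lambda\le0$. Then $Q\ge0$ implies $(1+2s)u\ge g$, and so
\begin{equation}
\rho^2P/u\ge sg+h=v^3+v+(s-1)(s+2)x>0 .
\end{equation}
Hence $S$ is empty.

If $\lambda>0$, any given radius lies in $S$ for small enough $k$. If $s<0$, take $R$ small and choose $k$ so that $u=\rho$ there. Then $Q/R^2\simeq-2s\rho>0$ and $P\simeq s(1-s)/\rho\to-\infty$, so $R\in S$. In both constructions $m/R$ can be made arbitrarily small, and then (\ref{exposed}) holds.

\paragraph*{Connectedness.}
We now find when $S$ is an interval. Since $Q$ increases where $P<6\lambda$, it is enough to show that $\{P<6\lambda\}\cap J$ is an interval. We do so in all cases except (b), which is treated directly.

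(a) $0\le s\le1$. Here $P$ is a sum of powers of $R$ with nonnegative coefficients. It is therefore convex in $\ln R$, and its sublevel sets are intervals.

(b) $s>1$. Let $R_1\in S$, and let $R_0$ be the first zero of $Q'$ beyond $R_1$, if there is one. At $R_0$ we have $Q>0$, $P=6\lambda$ and $\Theta P\ge0$. Eliminating $\lambda$ from $Q>0$ gives $(2+s)(1+2s)u>2g-h$. By (\ref{dP}), $N>2s(2g-h)$, which after multiplication by $v$ reads
\begin{equation}
3T^3-(5+s)T^2-(s^2+2s+2)T-(s-1)(s+2)^2>0 .
\end{equation}
This cubic divided by $T^3$ is increasing, and the cubic equals $-4s^2-6s$ at $T=s+1$. Hence $T>s+1$ for all $R\ge R_0$. Next,
\begin{align}
uv\,\Theta(N/u)={}&T^2\left[15T^2-(27+6s)T+8+5s\right]\nonumber\\
&+(2s^3+5s^2+2s-4)T+(2+s)^2(1-s)(2-s).
\end{align}
For $T>s+1$ the bracket is increasing and exceeds $9s^2+2s-4>0$. The second term exceeds $10$, and the third is at least $-4$. So $N/u$ increases, and (\ref{dP}) gives $\Theta P>0$ for all $R>R_0$. No point of $S$ lies beyond $R_0$, and $S$ is an interval.

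(c) $s\le-2$. The series for $N$ is increasing in $R$, and $-2s(2+s)(1+2s)u$ is nondecreasing. Thus $\Theta P$ changes sign at most once, from negative to positive, and the sublevel sets of $P$ are intervals.

(d) $-2<s<0$. With $\nu=-s$ and $\eta=T-1\ge0$, we have
\begin{equation}
vN=n(\eta,\nu)\equiv3\eta^3+(4+3\nu)\eta^2+(3\nu^2+2\nu-3)\eta+\nu(3-\nu)(1+\nu).
\end{equation}
For $1/2\le\nu<2$ we use $uv<1$ on $J$ and $3\nu^2-8\nu+7\ge5/3$. They give
\begin{equation}
\frac{v\rho^2}{u}\,\Theta P\ge\frac{11}{2}\eta^2-\frac54\eta+\nu(3\nu^2-8\nu+7)>0 .
\end{equation}

For $0<\nu<1/2$, the term proportional to $u$ in the bracket of (\ref{dP}) is positive. Also, $n$ increases strictly with $\nu$. We have $n(1/4,0.11)<0$, while the tangent line of $3\eta^3+4.36\eta^2$ at $\eta=1/4$ gives $n(\eta,0.12)>0.02$. So there is a unique $\nu_*\in(0.11,0.12)$ with
\begin{equation}
\min_{\eta\ge0}n(\eta,\nu_*)=0,\qquad \gamma_*\equiv1+\nu_*/2\simeq1.057 . \label{gstar}
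\end{equation}
For $\nu\ge\nu_*$ the function $P$ is increasing, and $S$ is an interval.

\paragraph*{The exceptional range.}
Let $0<\nu<\nu_*$. Then $\Theta P/u$ is a constant plus powers of $R$ with positive coefficients, so it is convex in $\ln R$. Hence $P$ decreases on at most one interval, and $S$ has at most two components.

Two components do occur. Since $N$ takes negative values, for small $k$ the function $P$ rises to a local maximum $P_1$ near the first zero of $N$. At that zero $h=\Theta h/(3+s)>0$, so $0<P_1=O(k)$. Choose $\Lambda_e$ so that $6\lambda$ is slightly below $P_1$. Then $Q$ increases from $Q(0)=0$, has a shallow dip, and increases again.

For $q^2$ between the two extreme values of the dip, $E$ has two minima. At each end of this range of $q^2$, a different minimum merges with the barrier and is the higher of the two. At some intermediate charge they therefore have the same mass. Since $m$, $q^2$ and $\delta$ are $O(k)$, both minima lie in $J$ and satisfy (\ref{exposed}).

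\paragraph*{The charge window.}
Suppose that $S$ is an interval. Along it $dq^2/dR=Q'>0$ and $dm/dR=Q'/2R>0$. So a stable shell is determined by its charge, and also by its mass.

Fix $m$ and define the function, independent of $q$,
\begin{equation}
\Phi=q^2+2R(m-E)=2mR-\delta R^4+M^2-2MRx .
\end{equation}
It satisfies $\Phi-R\Phi'=Q$ and $\Phi''=-Q'/R$. A bounded excursion sweeps a component of $\{\Phi\ge q^2\}$. Its turning points lie in $J$, and so does the whole orbit.

Let $R_a\le R_b$ be the first and last critical points of $\Phi$ on the orbit. At both, $Q=\Phi>0$. By analyticity, $\Phi''<0$ just below $R_a$ and just above $R_b$, so those radii belong to $S$. Hence $[R_a,R_b]\subset S$ and $\Phi''<0$ there, which forces $R_a=R_b$. The orbit thus surrounds the unique stable shell of mass $m$, whose charge is $q_c=\Phi(R_a)^{1/2}$.

Raising $|q|$ towards $q_c$ shrinks the orbit and increases $f_e$, so (\ref{exposed}) is preserved. We have proved the following, which is summarized in Table \ref{t1}.

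\begin{theorem}
Let $p=(1-\gamma)\sigma$. Stable or bounded excursion gravastars exist, for some $k,m,q$, if and only if $\gamma>1$ or $\Lambda_i>\Lambda_e$.

If $\gamma\notin(1,\gamma_*)$, fix $k,L_i,L_e$. There is at most one stable gravastar of each charge and at most one of each mass. For given $m$, the values of $|q|$ that admit a bounded excursion gravastar, if any, form a single interval. Its upper end $q_c$ gives the stable gravastar.

If $1<\gamma<\gamma_*$, there are at most two stable gravastars of each charge. For every such $\gamma$ there are parameters for which two of them have the same $k,L_i,L_e,m$ and $q$.
\end{theorem}

\begin{table}
\caption{\label{t1} Stable gravastars with $p=(1-\gamma)\sigma$. The last column gives the largest number that can share the same $k,L_i,L_e,q$.}
\begin{ruledtabular}
\begin{tabular}{ccc}
Range & Existence & Largest number\\ \hline
$\gamma\le1$ & if and only if $\Lambda_i>\Lambda_e$ & 1\\
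$1<\gamma<\gamma_*$ & for all $\Lambda_i,\Lambda_e$ & 2\\
$\gamma\ge\gamma_*$ & for all $\Lambda_i,\Lambda_e$ & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

As a check, take the parameters of Fig. 3 of \cite{BCSR}, namely $\gamma=-1$, $k=1$, $m=1.0112$, $L_i=1.9328$ and a negligible $\Lambda_e$. The local maximum of $\Phi$ is about $1.37$, near $R=1.42$. This gives $q_c\simeq1.17$, the value found there graphically.

\subsection{The most compact stable gravastar}

We now allow any barotropic fluid. For a fixed $s>0$, we say that a static shell is of class $C_s$ if, at its equilibrium density,
\begin{equation}
\sigma>0,\qquad -\sigma\le p\le\frac s2\,\sigma,\qquad \beta\le\frac s2 .
\end{equation}
The class $C_2$ contains every causal shell that obeys the dominant energy condition.

\paragraph*{The criterion.}
Define the following functions of the exterior geometry alone:
\begin{equation}
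y=\sqrt{f_e},\qquad z=(Ry)'=\frac{1-m/R-2bR^2}{y},\qquad A=-\Theta z=\frac{z^2-1+6bR^2}{y}.
\end{equation}
They satisfy
\begin{equation}
1+y^2-2yz=\frac{q^2}{R^2}+3bR^2\ge0,\qquad c\equiv y(z-2y)=\frac{3m}{R}-\frac{2q^2}{R^2}-1 . \label{ids}
\end{equation}
With $M_0=R(x-y)$, equation (\ref{VE}) factorizes as
\begin{equation}
E-m=\frac{(M-M_0)(Ry+Rx-M)}{2R}. \label{fact}
\end{equation}
A static shell therefore has $M=M_0$ and $M'=M_0'$, and it is stable when $M''>M_0''$. This form of the criterion is standard \cite{MGLV}. Using (\ref{cons}), $M_0'=2x-v-z$ and $RM_0''=2x-v-v^3+A$, we obtain
\begin{equation}
4\pi R\sigma=x-y,\qquad 8\pi Rp=z-2x+v,\qquad 8\pi R(\sigma+p)=z-2y+v,
\end{equation}
and the stability condition
\begin{equation}
2\beta(z-2y+v)+v^3>A+z . \label{stab}
\end{equation}

The conditions $\sigma>0$ and $\sigma+p\ge0$ give $2y-z\le v<1/y$. Hence $c>-1$, that is,
\begin{equation}
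3mR>2q^2 . \label{nec}
\end{equation}
We assume (\ref{nec}) from now on. It implies $m>0$ and $y^2<1-m/2R<1$.

The condition $p\le s\sigma/2$ reads $z+sy\le(2+s)/v-v$. It is equivalent to $v\le w$, where $w>0$ is defined by
\begin{equation}
D\equiv z+sy=\frac{2+s}{w}-w,\qquad w=\frac{\sqrt{D^2+4(2+s)}-D}{2}. \label{w}
\end{equation}
Because $z-2y+v\ge0$, the left side of (\ref{stab}) is at most its value for $\beta=s/2$ and $v=w$. Physically, a denser core favors stability but demands a larger pressure from the shell. With $F=sw+w^3$, stability in the class $C_s$ thus requires
\begin{equation}
G\equiv A+(1-s)z+2sy-F=\left[A-s(z-y)\right]-(F-D)<0 . \label{G}
\end{equation}
This step holds for either sign of $\Lambda_i$.

We shall repeatedly use two implications:
\begin{equation}
D\ge1+s\ \Longrightarrow\ G>0,\qquad\qquad G\ge0\ \Longrightarrow\ A>s(z-y). \label{lem}
\end{equation}
To prove them, suppose first that $D\ge1+s$. Then $z-1\ge s(1-y)>0$, and by (\ref{ids})
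\begin{equation}
(1-y)(z+1)-y(z-y)=(z-y)+(1+y^2-2yz)>0 .
\end{equation}
Therefore $A\ge s(1-y)(z+1)/y>s(z-y)$. Also $w\le1$, so $F\le1+s\le D$ and $G>0$. If instead $D<1+s$, then $w>1$ and $F>D$, so $G\ge0$ again gives $A>s(z-y)$.

Conversely, assume (\ref{nec}) and $G<0$, and set $x=1/w$. By (\ref{lem}) we have $w>1$, so this defines a de Sitter core with $a=(1-w^{-2})/R^2>0$. The inequality $c>-1$ is the same as $D>(2+s)y-1/y$, so $x>y$. The resulting shell has $\sigma>0$ and $p=s\sigma/2$. With this linear equation of state it satisfies (\ref{stab}). Conditions (\ref{nec}) and (\ref{G}) are thus also sufficient.

\paragraph*{The case $\Lambda_e=0$, $|q|<m$.}
Outside the event horizon $r_+$ we have $z^2-1=(m^2-q^2)/(Ry)^2$ and $z>1$. By (\ref{ids}), $A\le(z-y)^2/y$. Combining this with (\ref{lem}), we get
\begin{equation}
G\ge0\ \Longrightarrow\ \zeta\equiv z/y>1+s . \label{zeta}
\end{equation}
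Let $\varphi=-dF/dD=w^2(s+3w^2)/(2+s+w^2)>0$. From $\Theta y=z-y$, $\Theta z=-A$ and $\Theta A=-A(3\zeta-1)$ we find
\begin{equation}
\Theta G=-A(3\zeta-s)+2s(z-y)-\varphi\left[A-s(z-y)\right].
\end{equation}
Where $G\ge0$ we have $3\zeta-s>2$ and $A>s(z-y)$, so $\Theta G<0$.

Near $r_+$, $D\to\infty$ and hence $G>0$. For large $R$ we have $A=O(R^{-2})$, $z-y\simeq m/R$ and $D\simeq1+s-sm/R$, so $G<0$. Consequently $G$ has exactly one zero $R_{\min}$, and $G<0$ precisely for $R>R_{\min}$.

At fixed $m$ and $R$, raising $q^2$ raises $y$ and leaves $yz$ unchanged. At $G=0$, using $y^{-2}<\zeta^2$ and $s<\zeta-1$, we have
\begin{equation}
\frac{\partial G}{\partial y}=-3\zeta^2+y^{-2}+(s-1)\zeta+2s-\varphi(\zeta-s)<-\zeta^2-2<0 .
\end{equation}
So $R_{\min}/m$ decreases strictly with $|q|/m$.

To find $R_{\min}$, substitute $z=D-sy$ into (\ref{G}). This gives $yG=\Gamma(y)$, where
\begin{equation}
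\Gamma(y)=s(1+2s)y^2-\left[(3s-1)D+F\right]y+D^2-1,\qquad \Gamma(1/w)=6(w^{-2}-1). \label{Gam}
\end{equation}
At $R_{\min}$ we have $w>1$ and $y<1/w$, so $y$ is the smaller root of $\Gamma$. With $D=(2+s)/w-w$, $F=sw+w^3$ and $B=(3s-1)D+F$, the limiting curve is
\begin{gather}
y=\frac{B-\sqrt{B^2-4s(1+2s)(D^2-1)}}{2s(1+2s)},\qquad z=D-sy,\nonumber\\
\frac{m}{R_{\min}}=1-yz,\qquad \frac{q^2}{R_{\min}^2}=1+y^2-2yz . \label{curve}
\end{gather}
The parameter $w>1$ runs over the values for which $y>0$, $z>1$ and $q^2\ge0$.

\paragraph*{The case $\Lambda_e=0$, $|q|\ge m$.}
Now $|z|\le1$, so $-1<D<1+s$ and $w>1$. The actual value of $y$ lies in $[y_1,1/w)$, where $y_1=\max\{0,(D-1)/s\}$.

If $D\le1$, then $\Gamma(y_1)=D^2-1\le0$. If $D>1$, then $\Gamma(y_1)=y_1(1-s+2sy_1-F)<0$, because $y_1<1$ and $F>1+s$. Since $\Gamma$ is convex and $\Gamma(1/w)<0$, we get $G<0$. Only (\ref{nec}) and (\ref{exposed}) remain.

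\paragraph*{The case $\Lambda_e>0$.}
Let $s\ge1$, $|q|<m$ and $m<R\le R_{\min}$. Denote by $y_0$ the value of $y$ for $b=0$. Then $G\ge0$ at $y_0$, and (\ref{zeta}) gives $c>0$.

Increasing $b$ at fixed $m,q,R$ lowers $y$ according to $y^2=y_0^2-bR^2$ and leaves $c$ unchanged. Substituting $z=c/y+2y$, we obtain
\begin{equation}
yG=\frac{c^2}{y^2}-yF+\text{const},\qquad D=\frac cy+(2+s)y . \label{by}
\end{equation}
It follows that
\begin{equation}
\frac{d(yG)}{dy}=-\frac{2c^2}{y^3}-F+\varphi\left[(2+s)y-\frac cy\right]<\varphi D-F=-\frac{4w^3(w^2-1)}{2+s+w^2}.
\end{equation}
Wherever $G\le0$ we have $w>1$, so $yG$ is strictly decreasing. If $G\le0$ held at some $y<y_0$, we would get $G<0$ at $y_0$, a contradiction. Hence $G>0$ for every $\Lambda_e>0$ with $f_e(R)>0$. We have proved our main result.

\begin{theorem}
Let $s>0$.

(i) Given $m$, $q$, $\Lambda_e\ge0$ and $R$ with $f_e(R)>0$, a stable shell of class $C_s$ exists at $R$, for some core, if and only if $3mR>2q^2$ and $G<0$. One can then take $p=s\sigma/2$ and $\Lambda_i=3(1-w^{-2})/R^2>0$.

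(ii) For $\Lambda_e=0$ and $m>0$, a stable gravastar of class $C_s$ exists if and only if
\[
R>\begin{cases}R_{\min},&|q|<m,\\ m,&|q|=m,\\ 2q^2/3m,&|q|>m.\end{cases}
\]
Here $R_{\min}/m$ is given by (\ref{curve}) and decreases strictly with $|q|/m$.

(iii) If $s\ge1$ and $|q|<m$, every stable shell of class $C_s$ with $R>m$ has $R>R_{\min}$, for all $\Lambda_i$ and all $\Lambda_e\ge0$.
\end{theorem}

Table \ref{t2} lists points of the causal curve, $s=2$. Its neutral end is the critical stiff shell found numerically in \cite{VW}. Theorem 3 shows that no causal fluid obeying the dominant energy condition does better. This radius lies below the flat-core threshold $2.3704\,m$ of \cite{Idrissov}.

\begin{table}
\caption{\label{t2} The limit for causal stable gravastars, from (\ref{curve}) with $s=2$. The last column is the surface redshift.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$w$ & $|q|/m$ & $R_{\min}/m$ & $1/y-1$\\ \hline
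1.1603 & 0 & 2.3006 & 1.77\\
1.17 & 0.446 & 2.168 & 1.89\\
1.20 & 0.761 & 1.856 & 2.32\\
1.25 & 0.918 & 1.538 & 3.22\\
4/3 & 0.984 & 1.257 & 5.68\\
1.40 & 0.9965 & 1.136 & 9.58\\
\end{tabular}
\end{ruledtabular}
\end{table}

A simpler inequality follows for $s=2$, $\Lambda_e=0$ and $|q|<m$. If $G\le0$, then $1<D<3$, so $1<w<(\sqrt{17}-1)/2$. Also $A\le z-4y+F<D+F=4/w+w+w^3$, which increases with $w$. Since $A=(m^2-q^2)/(R^2y^3)$, we find
\begin{equation}
m^2-q^2<K\,R^2f_e(R)^{3/2},\qquad K=\frac{7\sqrt{17}-13}{2}\simeq7.93 . \label{K}
\end{equation}

The constant $K$ is optimal. Put $\epsilon=1-q^2/m^2$. At $R_{\min}$, (\ref{lem}) and (\ref{zeta}) give $A>4y$, and so $4y^4<\epsilon$. As $\epsilon\to0$ we thus have $y\to0$ and $z^2-1=Ay\to0$. Then $D\to1$ and $A\to K$, and
\begin{equation}
\frac{R_{\min}}{m}-1\sim y\sim\left(\frac{\epsilon}{K}\right)^{1/3}.
\end{equation}
By comparison, the horizon lies at $r_+/m-1=\epsilon^{1/2}$.

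\subsection{The deepest bounded excursion}

An oscillating shell can go below $R_{\min}$. Let $|q|<m$, and let $R_1>m$ be the inner turning point of a bounded excursion gravastar with $p\le s\sigma/2$. There $M=M_0$ and $E'<0$, so (\ref{fact}) gives $8\pi Rp>z-2x+v$. Since $x<1$, we obtain
\begin{equation}
D<(2+s)x-v<1+s\qquad\text{at }R_1 . \label{turn}
\end{equation}

Take first $\Lambda_e=0$. By (\ref{lem}), $\Theta D=s(z-y)-A<0$ wherever $D\ge1+s$. So $D=1+s$ at exactly one radius $R_*$, with $R_*<R_{\min}$, and (\ref{turn}) forces $R_1>R_*$. Setting $z=1+s-sy$ gives
\begin{equation}
\frac{m}{R_*}=(1-y)(1-sy),\qquad 1-\frac{q^2}{m^2}=\frac{sy^2(2+s-sy)}{(1-y)(1-sy)^2},\qquad 0<y\le\frac{1}{1+2s}. \label{Rstar}
\end{equation}
The last inequality follows from (\ref{ids}) whenever $D\ge1+s$.

Now let $\Lambda_e>0$, $s\ge1$ and $m<R\le R_*$. The values $y_0,z_0$ at $b=0$ satisfy $z_0/y_0\ge1+2s+2s^2\ge4+s$, that is, $c\ge(2+s)y_0^2$. By (\ref{by}), lowering $y$ can only increase $D$. So (\ref{turn}) fails again.

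To see that the bound is sharp, take $\Lambda_e=0$, any $R_1>R_*$, and $p=s\sigma/2$. Choose $a>0$ so small that $x>y$ and $(2+s)x-v>D$ hold at $R_1$ and on $[R_1,R_{\min}]$, if this interval is not empty. Fix $k$ by $M(R_1)=M_0(R_1)$. Then $E'(R_1)<0$, and the shell moves outward.

By (\ref{ineq}) it cannot reach $L_i$, so $V$ has a next zero $R_2$. If $R_2$ were not simple, it would be an equilibrium with $D=(2+s)x-v$, and hence $R_2>R_{\min}$. Then $G<0$ would give $V''(R_2)>0$, which is incompatible with $V<0$ just below $R_2$. So the motion is periodic.

\begin{theorem}
Let $|q|<m$ and $p\le s\sigma/2$. For $\Lambda_e=0$, every bounded excursion gravastar stays above the radius $R_*$ given by (\ref{Rstar}), and every $R_1>R_*$ is the inner turning point of one of them. For $s\ge1$ the bound also holds for all $\Lambda_e>0$ and shells with $R>m$.
\end{theorem}

The radius $R_*$ is where a static shell with a flat core saturates $p\le s\sigma/2$. For $s=2$ and $q=0$ it is the known value $25m/12$ \cite{FHK,HI}. A causal neutral gravastar can therefore oscillate through the range $2.0834\,m<R<2.3005\,m$, but it cannot rest there stably.

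\section{Conclusions}

We have obtained exact limits on the charged thin-shell gravastar with interior and exterior cosmological constants. Among causal shells that obey the dominant energy condition, the stiff shell allows the most compact stable configurations, and the limiting radius is the algebraic curve (\ref{curve}). For $|q|<m$, the charge always lowers this radius, while an exterior cosmological constant $\Lambda_e>0$ cannot. Bounded excursions reach deeper, down to (\ref{Rstar}).

For the linear equation of state, the single charge window seen in \cite{BCSR} is the general behavior. The only exception is the range $1<\gamma<\gamma_*$, where two stable gravastars with the same mass and charge can coexist. The model gives no counterexample to cosmic censorship, because the collapse to a naked singularity lies on the branch of the squared junction condition with the wrong orientation.

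Our analysis is restricted to spherical motions of shells with positive density. Fluid shells under positive pressure are known to develop nonradial instabilities \cite{YBP,PSP}, which we have not considered. Such perturbations can only reduce the set of viable objects, so the lower bounds above remain necessary. The existence statements assert radial stability only.

\end{document}
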